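\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem*{rmrks*}{Remarks}

\DeclareMathOperator{\Cay}{Cay}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title[A lamplighter with missing lamps]{Slowly growing harmonic functions
from a lamplighter with missing lamps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Amir and Kozma that every
sufficiently regular rate between constant and logarithmic is the minimal
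growth rate of a nonconstant harmonic function on some Cayley graph. The group
is $\Z/2\wr_X(\Z/2\wr\Z)$, where $X$ is the state space of a lamplighter on a
line with most of the lamps removed. It is solvable, and the harmonic function
is given by a formula.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group with a finite symmetric set of generators $S$, and write
$|x|$ for the distance of $x$ from the identity in the Cayley graph
$\Cay(G;S)$. A function $h:G\to\mathbb{R}$ is harmonic if each value $h(x)$ is
the mean of the values $h(xs)$, $s\in S$. Every infinite Cayley graph carries a
nonconstant harmonic function of at most linear growth (see \cite{K10}), and
some, such as those of $\Z/2\wr\Z^3$, carry bounded ones \cite{KV83}.

Between these extremes one may ask how slowly a nonconstant harmonic function
on a given Cayley graph can grow. Benjamini, Duminil-Copin, Kozma and Yadin
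\cite{BDKY} showed that the answer is linear for the lamplighter group
$\Z/2\wr\Z$ and logarithmic for $\Z/2\wr\Z^2$. Amir and Kozma \cite{AK} then
showed that all sufficiently regular rates below the logarithm occur. The
purpose of this paper is to give a simpler proof of their result, which reads
as follows (with the convention $f(0)=f(1)$).

\begin{thm*}[Amir and Kozma]
Suppose $f:[1,\infty)\to(0,\infty)$ is $C^1$ and tends to infinity, and that
$xf'(x)$ is decreasing. Then there is a group $G$ with a finite symmetric set
of generators $S$ for which
\begin{enumerate}
\item some nonconstant harmonic function $h$ on $\Cay(G;S)$ satisfies
$|h(x)|\le Cf(|x|)$;
\item every harmonic function $h$ on $\Cay(G;S)$ satisfying $h(x)=o(f(|x|))$
is constant.
\end{enumerate}
\end{thm*}

The groups of \cite{AK} are elementary amenable, as Matte Bon showed in the
appendix to that paper. The ones below are solvable of derived length at most
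$3$, and length $2$ would not suffice (see the remarks at the end).

The only earlier proof we know of is the one in \cite{AK}. There $G$ is a
permutational wreath product $\Z/2\wr_X\Gamma$, where $X$ is the product of a
spherically symmetric tree with $\Z$, and $\Gamma$ is built from a colouring of
the tree. A harmonic potential and hitting probabilities on $X$ are estimated
through a Poincar\'e inequality, volume doubling, Delmotte's theorem \cite{D99}
and bounds on electrical resistance. Slowly growing harmonic functions on
$\Gamma$ are then excluded through the Carne--Varopoulos bound, an entropy
estimate and a theorem of Erschler and Karlsson \cite{EK10}.

We keep the wreath product, but take $\Gamma$ to be the ordinary lamplighter
group, whatever $f$ is. It acts on the states of a lamplighter who has lamps
only at the points of some $A\subset\Z$, and $f$ enters only through the choice
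of $A$. This removes both difficulties. First, the rightmost point which is
either lit or occupied moves, up to pauses, like the height of a random walk on
a tree branching at the levels in $A$. So the potential can be written down,
and it gives the hitting estimate in a few lines. Second, $\Gamma$ is itself a
wreath product, so the lemma which takes us from $G$ down to $\Gamma$ also
takes us from $\Gamma$ down to $\Z$. The only outside facts we use are optional
stopping at bounded times and the reflection principle on $\Z$.

Several ingredients are borrowed. Lemma \ref{lem:up} is a variant of
\cite[lemma 1]{AK}. Lemma \ref{lem:down} is the coupling argument of
\cite{BDKY,AK}, in a form where the choice of generators makes the coupling
unnecessary (see \cite{G26} for general results of this kind on bounded
harmonic functions). Actions of the lamplighter group with lamps on a subset of
$\Z$ were used by Le Boudec and Matte Bon \cite{LM} to produce Schreier graphs
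of prescribed volume growth, and the connection between lamplighters and
harmonic functions on trees is well known, see \cite{W05}. What we add is the
use of these actions for the present problem, by way of the formula in lemma
\ref{lem:potential}.

\section{Preliminaries}

\subsection{Random walk preliminaries}

Let $\Gamma$ be a group with a finite symmetric set of generators $S$, acting
from the right on a set $X$. The random walk on $X$ started from $x$ is
$R_t=x.s_1\dotsm s_t$, with the $s_i$ independent and uniform in $S$. Its law
is denoted by $\PP^x$, and $\tau_v=\min\{t\ge0:R_t=v\}$ is the hitting time of
$v$. A function $a$ on $X$ is harmonic at $x$ if
$a(x)=\frac1{|S|}\sum_{s\in S}a(x.s)$. For $X=\Gamma$ these are the usual
notions on $\Cay(\Gamma;S)$. The optional stopping theorem says that
\begin{equation}\label{eq:stop}
a(x)=\EE^x\big(a(R_\theta)\big)
\end{equation}
whenever $\theta$ is a bounded stopping time and $a$ is harmonic at $R_t$ for
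all $t<\theta$.

For simple random walk on $\Z$ and $k\ge1$, the reflection principle gives
$\PP^0(\tau_k>t)=\PP^0(-k\le R_t<k)$. This range contains $k$ integers of the
same parity as $t$, and each has probability at most
$2^{-t}\binom{t}{\lfloor t/2\rfloor}\le1/\sqrt t$. Hence
\begin{equation}\label{eq:line}
\PP^n(\tau_k>t)\le\frac{|k-n|}{\sqrt t}\qquad\forall n,k\in\Z,\ t\ge1.
\end{equation}

The letter $C$ stands for a constant whose value may vary between occurrences,
and $C_x$ for one which may also depend on $x$. We write $\phi\approx f$ when
both $\phi/f$ and $f/\phi$ are bounded on the positive integers.

Call $\phi:\{1,2,\dotsc\}\to(0,\infty)$ \emph{slow} if it is nondecreasing,
unbounded, and satisfies $\phi(n^2)\le C\phi(n)$. Iterating gives
$\phi(2^{2^k})\le C^k\phi(2)$, so a slow function grows no faster than a power
of $\log n$, and in particular
\begin{equation}\label{eq:slow}
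\phi(n)\le Cn^{1/4}.
\end{equation}
For a function $h$ on a Cayley graph put $M_h(r)=\max_{|x|\le r}|h(x)|$. If
$\phi$ is nondecreasing and unbounded, then $h(x)=o(\phi(|x|))$ is equivalent
to $M_h=o(\phi)$.

\subsection{Group preliminaries: permutational wreath products}
\label{sec:wreath}

Let $\Gamma$, $S$ and $X$ be as above. Throughout this subsection the action is
transitive, and $o\in X$ is a point with $o.s\ne o$ for all $s\in S$. The
wreath product $W=\Z/2\wr_X\Gamma$ consists of the pairs $(\omega,g)$, where
$g\in\Gamma$ and $\omega$ is a finite subset of $X$ (the lit lamps), with the
product
\[
(\omega,g)(\omega',g')=\big(\omega\sd(\omega'.g^{-1}),\,gg'\big).
\]
Here $\sd$ is the symmetric difference. We identify $g\in\Gamma$ with
$(\emptyset,g)$, and write $\sigma_v=(\{v\},\mathrm{id})$ and
$\sigma=\sigma_o$. For $y=(\omega,g)$ we have
\begin{equation}\label{eq:switch}
\sigma_vy=(\omega\sd\{v\},g),\qquad y\sigma=(\omega\sd\{o.g^{-1}\},g).
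\end{equation}
We always equip $W$ with the standard switch-walk-switch generators
\[
S_W=\big\{\sigma^is\sigma^j:s\in S,\ i,j\in\{0,1\}\big\}.
\]
These $4|S|$ elements are distinct, because $o.s^{-1}\ne o$. The set $S_W$ is
symmetric. The group it generates contains $\Gamma$ and $\sigma$, hence all
$g\sigma g^{-1}=\sigma_{o.g^{-1}}$, and so is $W$ by transitivity.

The first of our two lemmas produces harmonic functions on $W$, and the second
rules them out.

\begin{lem}\label{lem:up}
Let $a:X\to\mathbb{R}$ vanish at $o$ and be harmonic at every other point. For
$y=(\omega,g)$ let $\epsilon(y)=-1$ if $o\in\omega$ and $\epsilon(y)=1$
otherwise. Then $h(y)=\epsilon(y)a(o.g)$ is harmonic on $W$.
\end{lem}

\begin{proof}
By \eqref{eq:switch}, right multiplication by $\sigma$ changes $\epsilon(y)$
exactly when $o.g=o$, and in that case $a(o.g)=0$. So it never changes $h$.
Therefore $h(y\sigma^is\sigma^j)=\epsilon(y\sigma^i)a(o.gs)$, and the mean of
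$h$ over the neighbours of $y$ is
\[
\frac{\epsilon(y)+\epsilon(y\sigma)}2\cdot\frac1{|S|}\sum_{s\in S}a(o.gs).
\]
If $o.g=o$ then the first factor is $0$, and so is $h(y)$. Otherwise the two
factors are $\epsilon(y)$ and $a(o.g)$.
\end{proof}

\begin{lem}\label{lem:down}
Let $\phi$ be slow, and assume that the random walk on $X$ satisfies
\begin{equation}\label{eq:tail}
\PP^x(\tau_o>t)\le\frac{C_x}{\phi(t)}\qquad\forall x\in X,\ t\ge1.
\end{equation}
If $h$ is harmonic on $W$ and $M_h=o(\phi)$, then $h(\omega,g)=h'(g)$, where
$h'$ is harmonic on $\Gamma$ and $M_{h'}\le M_h$.
\end{lem}

\begin{proof}
Fix $v\in X$ and let $u(y)=h(y)-h(\sigma_vy)$. This function is harmonic, as
left multiplication is an automorphism of the Cayley graph. It vanishes at
every $y=(\omega,g)$ with $v.g=o$. Indeed, for such $y$ we have
$\sigma_vy=y\sigma$ by \eqref{eq:switch}; and since $\sigma S_W=S_W$, the
vertices $y$ and $y\sigma$ have the same neighbours, so $h(y)=h(y\sigma)$.

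Now let $y=(\omega,g)$ be arbitrary and let $Y_t=(\omega_t,g_t)$ be the random
walk on $W$ started from $y$. Then $v.g_t$ is the random walk on $X$ started
from $v.g$. Let $\tau$ be its hitting time of $o$, so that $u(Y_\tau)=0$
whenever $\tau<\infty$. Put $k=|y|+|\sigma_v|$. Applying \eqref{eq:stop} with
$\theta=\min\{t,\tau\}$ and then \eqref{eq:tail}, we get for large $t$
\[
|u(y)|=\big|\EE\big(u(Y_t)\mathbf 1\{\tau>t\}\big)\big|
\le2M_h(t+k)\frac{C_{v.g}}{\phi(t)}
\le C_{v.g}\frac{M_h(t+k)}{\phi(t+k)},
\]
where the last step used $\phi(t+k)\le\phi(t^2)\le C\phi(t)$. Letting
$t\to\infty$ shows that $u(y)=0$.

Thus switching a lamp never changes $h$, and $h(\omega,g)=h'(g)$ for some $h'$.
Each $s\in S$ is the $\Gamma$ coordinate of exactly four elements of $S_W$, so
$h'$ is harmonic; and $S\subset S_W$, so $M_{h'}\le M_h$.
\end{proof}

\section{Lamplighters with missing lamps}

Apply the construction of \S\ref{sec:wreath} to $\Z$, with the generators
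$\pm1$, acting on itself by $k.n=k-n$, with $o=0$. The result is the
lamplighter group $L=\Z/2\wr\Z$, with the product
$(\eta,n)(\xi,k)=(\eta\sd(\xi+n),n+k)$ and the eight generators
\[
S_L=\big\{(\xi,s):s=\pm1,\ \xi\subset\{0,s\}\big\}.
\]
We obtain an action of $L$ by ignoring some of the lamps.

\begin{defn*}
For $A\subset\{1,2,\dotsc\}$, let $X_A$ be the set of pairs $(\eta,n)$ with
$\eta$ a finite subset of $A$ and $n\in\Z$. We call $n$ the position, and put
$o=(\emptyset,0)$. The group $L$ acts on $X_A$ by
\[
(\eta,n).(\xi,k)=\big((\eta\sd(\xi+n))\cap A,\ n+k\big).
\]
\end{defn*}

This is an action because intersection with $A$ distributes over $\sd$. It is
transitive because $o.(\eta,n)=(\eta,n)$, and every generator moves $o$. In a
step of the random walk on $X_A$ the position moves from $n$ to $n\pm1$ with
equal probabilities, and each of the two ends of the step, if it belongs to
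$A$, has its lamp reset by an independent fair coin.

Let $w_k=2^{-|A\cap[1,k)|}$, so that $w_1=1$, and $w_{k+1}$ is $w_k/2$ for
$k\in A$ and $w_k$ for $k\notin A$. Define
\[
\phi_A(n)=\sum_{k=1}^nw_k,\qquad m(\eta,n)=\max(\eta\cup\{n\}),
\]
with $\phi_A(n)=0$ for $n\le0$.

\begin{lem}\label{lem:potential}
The function $a=\phi_A\circ m$ on $X_A$ vanishes at $o$ and is harmonic at
every other point. Further, $0\le a(o.g)\le\phi_A(|g|)$ for all $g\in L$.
\end{lem}

\begin{proof}
Clearly $a(o)=0$. Consider one step of the walk from $x=(\eta,n)$.

Suppose $m(x)>n$, so that the lamp at $m(x)$ is lit. The step does not reach
beyond $m(x)$, and it can turn this lamp off only by ending there. Hence $m$
does not change, and $a$ is harmonic at $x$.

Suppose $m(x)=n$. After a step to the right $m$ is $n+1$. After a step to the
left it is $n$ if a lit lamp is left behind at $n$, and $n-1$ otherwise. For
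$n\ge1$ the expected increment of $a$ is therefore
\[
\tfrac12w_{n+1}-\tfrac14w_n\quad\text{if }n\in A,\qquad\qquad
\tfrac12w_{n+1}-\tfrac12w_n\quad\text{if }n\notin A,
\]
and in both cases this is $0$. For $n\le-1$ the function $a$ is $0$ both before
and after the step. For $n=0$ we must have $\eta=\emptyset$, that is, $x=o$.

In all cases $m$ increased by at most $1$, so $m(o.g)\le|g|$. This gives the
last claim.
\end{proof}

\begin{lem}\label{lem:tail}
If $\phi_A$ is slow, then the random walk on $X_A$ satisfies \eqref{eq:tail}
with $\phi=\phi_A$.
\end{lem}

\begin{proof}
Start the walk from $x=(\eta,n)$, let $r=\lceil t^{1/4}\rceil$, and let $\rho$
be the first time the position is $r$. At that time $a\ge\phi_A(r)$. Since $a$
is nonnegative, \eqref{eq:stop} with $\theta=\min\{t,\tau_o,\rho\}$ gives
\[
a(x)\ge\phi_A(r)\,\PP^x(\rho\le t<\tau_o).
\]
The position performs a simple random walk on $\Z$, so by \eqref{eq:line},
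\[
\PP^x(\tau_o>t)\le\PP^x(\rho\le t<\tau_o)+\PP^x(\rho>t)
\le\frac{a(x)}{\phi_A(r)}+\frac{|r-n|}{\sqrt t}.
\]
The first term is at most $C_x/\phi_A(t)$ because
$\phi_A(t)\le\phi_A(r^4)\le C\phi_A(r)$. The second is at most $C_xt^{-1/4}$,
and so at most $C_x/\phi_A(t)$ by \eqref{eq:slow}.
\end{proof}

\section{Proof of the theorem}

We first prove the theorem with $\phi_A$ in place of $f$, and then choose $A$.

\begin{thm}\label{thm:A}
Assume $\phi_A$ is slow, and let $G=\Z/2\wr_{X_A}L$, with the $32$
switch-walk-switch generators built from $S_L$. Then $G$ has a nonconstant
harmonic function $h$ with $|h(y)|\le\phi_A(|y|)$, while every harmonic
function $h$ on $G$ with $M_h=o(\phi_A)$ is constant.
\end{thm}

\begin{proof}
By lemmas \ref{lem:up} and \ref{lem:potential}, the function
\[
h(y)=\epsilon(y)\,\phi_A(m(o.g)),\qquad y=(\omega,g),
\]
is harmonic on $G$, and $|h(y)|\le\phi_A(|g|)\le\phi_A(|y|)$. It is not
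constant, as it takes the values $\phi_A(0)=0$ and $\phi_A(1)=1$.

Now let $h$ be any harmonic function on $G$ with $M_h=o(\phi_A)$. By lemmas
\ref{lem:down} and \ref{lem:tail}, it is lifted from a harmonic function $h'$
on $L$ with $M_{h'}\le M_h$. Simple random walk on $\Z$ also satisfies
\eqref{eq:tail}, by \eqref{eq:line} and \eqref{eq:slow}. So lemma
\ref{lem:down} applies again, this time to $L=\Z/2\wr\Z$, and $h'$ is lifted
from a harmonic function $h''$ on $\Z$ with $M_{h''}\le M_h$. A harmonic
function on $\Z$ is affine, and $M_{h''}(r)=o(r)$ since $\phi_A(r)\le r$. Hence
$h''$ is constant, and so is $h$.
\end{proof}

\subsection{Attainable growth rates}

Each lamp halves the slope of $\phi_A$. To make $\phi_A$ follow $f$, we place a
lamp whenever this slope is at least twice that of $f$.

\begin{lem}\label{lem:A}
For $f$ as in the main theorem there is a set $A$ such that $\phi_A\approx f$
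and $\phi_A$ is slow.
\end{lem}

\begin{proof}
If $xf'(x)$ were nonpositive at some point then it would remain so, and $f$
would be bounded. So it is positive, and then $f'$ is positive and decreasing.
Multiplying $f$ by a constant, we may assume $f'(1)=1$. Since $w_k$ depends
only on $A\cap[1,k)$, we can define $A$ recursively by
\[
k\in A\iff w_k\ge2f'(k).
\]
Then $w_k\ge f'(k)$ for all $k$: this is true for $k=1$, and if it is true for
$k$ then $w_{k+1}\ge f'(k)\ge f'(k+1)$, whether or not $k\in A$. On the other
hand, $w_k<2f'(k)$ for $k\notin A$, while the $w_k$ with $k\in A$ are
$1,\frac12,\frac14,\dotsc$ and add up to at most $2$. Comparing sums with
integrals,
\[
f(n)-f(1)\le\sum_{k=1}^nf'(k)\le\phi_A(n)\le2+2\sum_{k=1}^nf'(k)\le4+2f(n).
\]
As $\phi_A(n)\ge1$ and $f(n)\ge f(1)>0$, this shows that $\phi_A\approx f$.

Finally, the assumption on $xf'(x)$ says that $F(s)=f(2^s)$ is concave on
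$[0,\infty)$. Thus $F(2s)\le2F(s)-F(0)\le2F(s)$, that is, $f(x^2)\le2f(x)$.
Hence $f$ is slow, and so is the nondecreasing function $\phi_A\approx f$.
\end{proof}

The main theorem is theorem \ref{thm:A} for the set $A$ of lemma \ref{lem:A}.
\qed

\begin{rmrks*}
1) The hypothesis on $xf'(x)$ served only to show that $f$ is concave and that
$f(x^2)\le Cf(x)$. It may be replaced by these two conditions, which also allow
$f(x)\approx\log^p(x+1)$ for every $p>0$.

2) In lemma \ref{lem:down} and theorem \ref{thm:A} it is enough that
$M_h/\phi$ tend to $0$ along a subsequence. So each nonconstant harmonic
function $h$ on our Cayley graph satisfies $\liminf_{r\to\infty}M_h(r)/f(r)>0$.

3) The maps $G\to L\to\Z$ have abelian kernels, so $G$ is solvable of derived
length at most $3$. The theorem cannot be proved with metabelian groups.
Indeed, by a theorem of Hall \cite{H54} there are only countably many finitely
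generated metabelian groups up to isomorphism, whereas no Cayley graph
satisfies the conclusion for two of the functions $(1+\log x)^p$, $0<p<1$.
\end{rmrks*}

\end{document}
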